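\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\sign}{sign}

\title{\bf Kinematic Strata via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Gram matrices of massless particles are stratified by signed matroids of rank two.
Calvo Cortes, Frost and Sturmfels determined which strata are compatible with
momentum conservation, and they found the dimensions. We give a short,
self-contained proof of their theorem. All directions but one are chosen freely,
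and the last is found where an open convex cone crosses the light cone.
\end{abstract}

\section{Introduction}

A massless particle in a spacetime of dimension $r \geq 2$ is described by a row vector
$p \in \R^r$ that is \emph{null}, meaning $p \cdot p = 0$, for the Lorentzian product
$$ p \cdot q \,\,=\,\, p D q^T, \qquad \text{where } \, D = {\rm diag}(1,-1,\ldots,-1). $$
If $n$ such vectors form the rows of a matrix $A$, then their pairwise products are the entries of
\begin{equation}\label{eq:gram}
S \,\,=\,\, [s_{ij}] \,\,=\,\, A D A^T .
\end{equation}
This motivates two definitions from \cite{CFS}. The \emph{massless Mandelstam region}
$\mathcal{M}^0_{n,r}$ consists of the real symmetric $n \times n$ matrices of rank $r$
with zero diagonal and exactly one positive eigenvalue. Rank one cannot occur,
since the trace is zero. The \emph{massless momentum conserving (MMC) region}
$\mathcal{C}^0_{n,r}$ is the subset on which all row sums vanish.

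The signs of the $s_{ij}$ cut both regions into strata. The main theorem of
Calvo Cortes, Frost and Sturmfels \cite[Theorem 5.1]{CFS} lists the non-empty strata
of $\mathcal{C}^0_{n,r}$ and gives their dimensions. We know of no proof other than theirs.
It builds on a description of Mandelstam matrices by principal minors,
on an identity for $4 \times 4$ minors, and on the dimension of a determinantal
variety from \cite{ESS}. To find a point in a stratum, it starts with four particles,
adds the others with small momenta, and then corrects the first four while keeping
the rank, the signs and the matroid. The proof below needs none of these steps.
Its tools are Sylvester's law of inertia, the intermediate value theorem, and the fiber
dimension formula for semialgebraic maps.

This note is organized as follows. In Section \ref{sec2} we write each momentum as a
multiplier times a point on a sphere, as in \cite{CFS}.
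Lemma \ref{lem:param} parametrizes the strata in these terms. It immediately gives
the stratification of $\mathcal{M}^0_{n,r}$ in \cite[Theorem 3.1]{CFS}.
We compute dimensions by subtracting that of the Lorentz group. This count is classical in
kinematics (see e.g.~\cite{BY}), and its complex version is used in \cite[Theorem 2.5]{ESS}.

Section \ref{sec3} proves the main theorem, restated as Theorem \ref{thm:main}.
We treat momentum conservation as a linear system for the multipliers.
This viewpoint appears in the work of Mizera and Pasterski \cite{MP}, who study
which parts of the sphere are available to the particles. For $r=4$, they decide in terms of
separating circles whether \emph{given} directions admit a solution \cite[Theorem 2]{MP}.
We need no such criterion. Our contribution is the existence argument based on
the cone (\ref{eq:cone}), which handles all ranks $3 \le r < m$, where $m$ is the number of
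directions, and all patterns of parallel particles at once.

\section{Massless Particles}
\label{sec2}

We recall the strata of \cite{CFS}. A (rank two) \emph{matroid} on $[n] = \{1,\ldots,n\}$
is a subset $P \subseteq [n]$ divided into $m \geq 2$ non-empty \emph{parts} $P_1,\ldots,P_m$.
The other $\ell = n - |P|$ elements are \emph{loops}. A \emph{signed matroid} $(P,\sigma)$
also carries a vector $\sigma \in \{+,-\}^P$, taken up to global negation.
Signs on loops play no role, so we omit them. The \emph{stratum}
$\mathcal{M}^0_{P,\sigma,r}$ is the set of $S \in \mathcal{M}^0_{n,r}$ with
$$ \sign(s_{ij}) = \sigma_i \sigma_j \,\text{ if $i$ and $j$ lie in different parts},
\qquad s_{ij} = 0 \,\text{ otherwise}. $$

Every non-zero null vector is uniquely the product of a real \emph{multiplier} and a
\emph{direction}, by which we mean a point on the $(r-2)$-dimensional sphere
$$ \Sp \,\,=\,\, \bigl\{\, (1,x) \,:\, x \in \R^{r-1},\ \|x\| = 1 \,\bigr\}. $$
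Here $\|x\|$ is the Euclidean norm. Distinct directions have a positive product, because
\begin{equation}\label{eq:chord}
(1,x) \cdot (1,y) \,\,=\,\, \tfrac12 \, \|x-y\|^2 \qquad \text{for } (1,x),(1,y) \in \Sp .
\end{equation}
Let $V_m \subset \Sp^m$ be the open set of tuples $v = (v_1,\ldots,v_m)$ of
distinct directions that span $\R^r$. The sphere $\Sp$ spans $\R^r$. It has two points
for $r=2$ and infinitely many for $r \geq 3$. Hence
\begin{equation}\label{eq:range}
V_m \neq \emptyset \quad \Longleftrightarrow \quad 3 \leq r \leq m \ \text{ or } \ r=m=2 .
\end{equation}
Our parameter space for $(P,\sigma)$ is the open subset
$$ Y \,\,=\,\, V_m \times \bigl\{\, \lambda \in \R^P : \sign(\lambda) = \pm \sigma \,\bigr\} $$
of the manifold $\Sp^m \times \R^P$, whose dimension is $m(r-2)+n-\ell$.
We identify $(v,\lambda) \in Y$ with the $n \times r$ matrix $A$ whose $i$th row is
$\lambda_i v_a$ if $i \in P_a$, and is zero if $i$ is a loop.

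\begin{lemma}\label{lem:param}
Each matrix in $\mathcal{M}^0_{n,r}$ lies in exactly one stratum. The map
$\Gamma : A \mapsto ADA^T$ takes $Y$ onto $\mathcal{M}^0_{P,\sigma,r}$, with all fibers
of dimension $\binom{r}{2}$. The row sums of $\,\Gamma(v,\lambda)$ vanish if and only if
\begin{equation}\label{eq:relation}
c_1 v_1 + \cdots + c_m v_m \,=\, 0, \qquad \text{where } \ c_a = \sum_{i \in P_a} \lambda_i .
\end{equation}
\end{lemma}

\begin{proof}
By Sylvester's law of inertia, $\mathcal{M}^0_{n,r}$ is the set of products (\ref{eq:gram})
in which $A$ is an $n \times r$ matrix of rank $r$ with null rows. At least two directions
occur among these rows, as $r \geq 2$. Write $\lambda_i$ for the multipliers of the non-zero rows.
By (\ref{eq:chord}), the entry $s_{ij}$ has the sign of $\lambda_i \lambda_j$ if
rows $i$ and $j$ are non-zero with different directions, and $s_{ij} = 0$ otherwise.
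So the zero entries of $S$ tell us which rows of $A$ vanish and which share a direction.
The other entries determine $\sign(\lambda)$ up to negation, since a complete multipartite graph
is connected. Thus $S$ lies in exactly one stratum, and that stratum is
$\mathcal{M}^0_{P,\sigma,r}$ if and only if $A \in Y$.

Since $A$ has rank $r$, the matrix $S$ has the same kernel as $A^T$ and the same column space as $A$.
Applying the first fact to $(1,\ldots,1)^T$ gives (\ref{eq:relation}).
By the second, each point in the fiber over $S$ equals $Ag$ for a unique $r \times r$ matrix $g$.
We have $AgDg^TA^T = ADA^T$ if and only if $gDg^T = D$. Hence the fiber is a copy of the Lorentz
group ${\rm O}(1,r-1)$, of dimension~$\binom{r}{2}$.
\end{proof}

We use the \emph{fiber dimension formula} \cite[Chapter 4, Corollary 1.6]{Dries}:
if $X \to Z$ is a surjective semialgebraic map of non-empty semialgebraic sets
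whose fibers all have dimension $e$, then $\dim Z = \dim X - e$.
Together with (\ref{eq:range}) and Lemma \ref{lem:param}, this yields:

\begin{corollary}[{\cite[Theorem 3.1]{CFS}}]
The strata $\mathcal{M}^0_{P,\sigma,r}$ are disjoint and cover $\mathcal{M}^0_{n,r}$.
The non-empty ones are those with $3 \leq r \leq m$ or $r=m=2$, and they have dimension
$m(r-2)+n-\ell-\binom{r}{2}$.
\end{corollary}

\section{Momentum Conservation}
\label{sec3}

We turn to the MMC strata
$\mathcal{C}^0_{P,\sigma,r} = \mathcal{M}^0_{P,\sigma,r} \cap \mathcal{C}^0_{n,r}$.
A part of $P$ is called \emph{mixed} if it contains elements of both signs.
The restriction of $P$ to four elements $i,j,k,l$ is $U_4$ if they lie in four different parts.
It is $\{ik,jl\}$ if $i,k$ lie in one part and $j,l$ lie in another.

\begin{theorem}[{\cite[Theorem 5.1]{CFS}}]\label{thm:main}
The stratum $\mathcal{C}^0_{P,\sigma,r}$ is non-empty in exactly two situations:
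\begin{enumerate}
\item $3 \leq r < m$, and $P$ restricts to $U_4$ or to $\{ik,jl\}$ on some four elements
$i,j,k,l$ with signs $\sigma_i = \sigma_j = +$ and $\sigma_k = \sigma_l = -$;
\item $2 \leq r = m$, and every part of $P$ is mixed.
\end{enumerate}
In both situations,
\begin{equation}\label{eq:dim}
\dim \mathcal{C}^0_{P,\sigma,r} \,\,=\,\, (m-1)(r-1) - \binom{r}{2} + (n-\ell-m) - 1 .
\end{equation}
\end{theorem}

\begin{proof}
Let $X \subseteq Y$ be the solution set of (\ref{eq:relation}). By Lemma \ref{lem:param},
$\Gamma$ maps $X$ onto $\mathcal{C}^0_{P,\sigma,r}$ with fibers of dimension $\binom{r}{2}$.
By (\ref{eq:range}), the set $X$ is empty unless $3 \leq r < m$ or $r = m$.
As $X$ is stable under $\lambda \mapsto -\lambda$, we may assume $\sign(\lambda) = \sigma$
when testing whether it is empty. Multipliers with these signs can be chosen to have sum $0$
on a given part if and only if that part is mixed. They can be chosen to have sum $-1$
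if and only if it has a negative element.

\smallskip
\emph{The case $r=m$.} Here $V_m$ is non-empty and consists of bases of $\R^r$.
So (\ref{eq:relation}) says that all $c_a$ vanish. This can be achieved precisely under condition 2.

\smallskip
\emph{Condition 1 is necessary.} Let $3 \leq r < m$ and $(v,\lambda) \in X$.
If all $c_a$ vanish, then all parts are mixed, and any two of them give $\{ik,jl\}$.
Otherwise both signs occur among the $c_a$, because the first coordinate of
(\ref{eq:relation}) reads $\sum_a c_a = 0$. If $c_b$ were the only positive one, then
multiplying (\ref{eq:relation}) by $v_b$ and using (\ref{eq:chord}) would give
$$ 0 \,\,=\,\, \sum_{a \neq b} c_a \, (v_a \cdot v_b) \,\,<\,\, 0 . $$
So at least two of the $c_a$ are positive, and likewise at least two are negative.
Each of these four parts has an element with the sign of its $c_a$. This gives $U_4$.

\smallskip
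\emph{Condition 1 is sufficient.} We may assume that $P_m$ contains a negative
element and none of $i,j,k$. Indeed, for $U_4$, take $P_m$ to be the part of $l$.
For $\{ik,jl\}$, take any third part; if it has no negative element, negate $\sigma$
and exchange $(i,j)$ with $(k,l)$.

Since $3 \leq r \leq m-1$, the set $V_{m-1}$ is non-empty.
Fix \emph{any} point $(v_1,\ldots,v_{m-1})$ in it. Write $u_h = v_a$ for $h \in P_a$ and $a<m$, and set
\begin{equation}\label{eq:cone}
K \,\,=\,\, \Bigl\{\, \sum_{h \in P \setminus P_m} \!\! \lambda_h u_h \,\,:\,\,
\sign(\lambda_h) = \sigma_h \text{ for all } h \,\Bigr\} \,\,\subseteq\,\, \R^r .
\end{equation}
This is the image of an open orthant under a surjective linear map. Hence $K$ is
open, convex, and stable under positive scaling. Its closure contains $u_i+u_j$ and $-u_k$.
The continuous function $f(t,x) = t - \|x\|$ on $\R \times \R^{r-1}$ is positive at $u_i + u_j$,
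since $u_i \neq u_j$, and it equals $-2$ at $-u_k$.
Therefore $f$ takes both signs on the convex set $K$, and so it has a zero $q \in K$.
If $q \neq 0$, then a positive multiple of $q$ lies in $\Sp$. If $q=0$, then $K = \R^r$.

In either case, $K \cap \Sp$ is a non-empty open subset of a sphere of dimension $r-2 \geq 1$.
It thus contains a point $v_m$ different from $v_1,\ldots,v_{m-1}$, and then $v \in V_m$.
Write $v_m = \sum_h \lambda_h u_h$ as in (\ref{eq:cone}), and choose the multipliers
on $P_m$ with sum $-1$. Then $(v,\lambda)$ lies in $X$.

\smallskip
\emph{Dimension.} Near any point of $X$, some fixed $r$ of the directions $v_a$ form a basis of $\R^r$.
Select one element in each of these $r$ parts. By Cramer's rule, (\ref{eq:relation})
expresses the $r$ selected multipliers as smooth functions of $v$ and the other multipliers.
So $X$ is a submanifold of codimension $r$ in $Y$. If it is non-empty, the fiber dimension formula gives
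$$ \dim \mathcal{C}^0_{P,\sigma,r} \,\,=\,\, m(r-2) + n - \ell \,-\, r \,-\, \binom{r}{2} . $$
This equals (\ref{eq:dim}), because $(m-1)(r-1)-m-1 = m(r-2)-r$.
\end{proof}

Summing the momenta in each part, and the argument for $r=m$, are ideas from \cite{CFS}.
The inequality in the necessity step adapts a row sum argument given there. Applying it to
the $c_a$, rather than to individual particles, removes the need to list the ways in which
condition~1 can fail. The dimension count in \cite{CFS} passes through the Gram matrix
of the vectors $c_a v_a$, which is taken to have rank $r$. That matrix is zero when $r=m$.
The count above does not depend on its rank, so it covers both situations.

We close by carrying out the construction in the smallest case.

\begin{example}[$n=4$, $r=3$]
Let $P = U_4$ and $\sigma = (+,+,-,-)$. We start from $v_1 = (1,1,0)$, $v_2 = (1,-1,0)$ and
$v_3 = (1,0,1)$. The cone (\ref{eq:cone}) is
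$$ K \,\,=\,\, \bigl\{\, (t,y,z) \in \R^3 \,:\, z<0,\ |y| < t-z \,\bigr\}. $$
It meets the circle $\Sp$ in the arc $z<0$. Each point $v_4 = (1,y,z)$ on this arc
conserves momentum, with the multipliers
$$ \lambda \,\,=\,\, \Bigl( \frac{1+y-z}{2},\ \frac{1-y-z}{2},\ z,\ -1 \Bigr). $$
For instance, $v_4 = (1,0,-1)$ gives $s_{12} = s_{34} = 2$ and
$s_{13}=s_{14}=s_{23}=s_{24}=-1$. Here $\dim Y = 8$ and $\dim X = 5$, so the stratum has
dimension $5-3=2$. It is one of the three open planar cones in \cite[Example 5.4]{CFS}.
\end{example}

\begin{thebibliography}{9}
\small

\bibitem{BY}
Nina Byers and Chen Ning Yang:
{\em Physical regions in invariant variables for $n$ particles and the phase-space volume element},
Reviews of Modern Physics {\bf 36} (1964) 595--609.

\bibitem{CFS}
Veronica Calvo Cortes, Hadleigh Frost, and Bernd Sturmfels:
{\em Kinematic stratifications},
\href{https://arxiv.org/abs/2503.09571}{\texttt{arXiv:2503.09571}}.

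\bibitem{Dries}
Lou van den Dries:
{\em Tame Topology and O-minimal Structures},
London Mathematical Society Lecture Note Series {\bf 248}, Cambridge University Press, 1998.

\bibitem{ESS}
Yassine El~Maazouz, Bernd Sturmfels, and Svala Sverrisd\'ottir:
{\em Gram matrices for isotropic vectors},
\href{https://arxiv.org/abs/2411.08624}{\texttt{arXiv:2411.08624}}.

\bibitem{MP}
Sebastian Mizera and Sabrina Pasterski:
{\em Celestial geometry},
Journal of High Energy Physics {\bf 09} (2022) 045,
\href{https://arxiv.org/abs/2204.02505}{\texttt{arXiv:2204.02505}}.

\end{thebibliography}

\end{document}
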